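\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,latexsym}

\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\SC}{{\mathcal{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\title{The automorphism group of every symmetric product of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

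\begin{document}

\begin{abstract}
We determine the automorphism group of $\Sym^d(X)$ for every smooth projective
curve $X$ and every $d$, in any characteristic. In genus two, where the problem
was open, this group is either $\Aut(X)$ or infinite, and we say exactly when
each case occurs. We also find arbitrarily many non-isomorphic curves of genus
two whose $d$-fold symmetric products are isomorphic for all $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field of arbitrary characteristic. Let $X$ be an
irreducible smooth projective curve over it, of genus $g\geq 1$, and let
$d\geq 2$. (In genus zero, $\Sym^d(X)=\PP^d$.) An isomorphism of curves
$f:X\to Y$, applied to each point of a divisor, gives an isomorphism
$\rho(f):\Sym^d(X)\to\Sym^d(Y)$. We call such isomorphisms \emph{natural}. In
particular there is an injective homomorphism
$$
\rho\,:\,\Aut(X)\,\longrightarrow\,\Aut(\Sym^d(X))\, .
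$$
Write $J(X)$ for the Jacobian, and $\theta_X$ for the theta class in its
N\'eron--Severi group $\NS(J(X))$.

\begin{theorem}\label{thm1}
The homomorphism $\rho$ fails to be an isomorphism in exactly the following cases.
\begin{enumerate}
\item $d=2$ and $X$ is a plane quartic.

\item $g=2$ and $\NS(J(X))$ has rank at least three.

\item $g=2$, the lattice $\NS(J(X))$ has rank two and determinant $-\Delta$,
where $\Delta$ is not a square, and the equation
\begin{equation}\label{eq:dioph}
((d-1)a+1)^2-4sa\,=\,\Delta m^2
\end{equation}
has no solution in integers $a,s,m$ with $a\geq 1$ and $1\leq s\leq d-2$.
\end{enumerate}
In the first case $\Aut(\Sym^2(X))=\Aut(X)\times\ZZ/2\ZZ$. In the other two
cases $\Aut(\Sym^d(X))$ contains an element of infinite order.
\end{theorem}

In genus two we also compute the group itself. Put $r=d-1$, and let
$\Amp\subset\NS(J(X))_\RR$ be the ample cone. A \emph{wall} is a triple
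$(s,\beta,a)\in\ZZ\times\NS(J(X))\times\ZZ$ such that
\begin{equation}\label{eq:wall}
0<s<r\, ,\qquad a\geq 1\, ,\qquad \beta^2=2sa\, ,\qquad
\beta\cdot\theta_X=ra+1\, .
\end{equation}
Define
$$
\SC_d(X)\,=\,\{H\in\Amp\,\mid\,(r\beta-s\theta_X)\cdot H>0
\text{ for every wall }(s,\beta,a)\}\, .
$$
An isomorphism $\varphi:\Sym^d(X)\to\Sym^d(Y)$ induces an isomorphism of
Albanese varieties $\lambda(\varphi):J(X)\to J(Y)$, which we normalise to
preserve the origins.

\begin{theorem}\label{thm2}
Let $X$ and $Y$ have genus two. Then $\lambda$ is a bijection from the set of
isomorphisms $\Sym^d(X)\to\Sym^d(Y)$ onto the set of isomorphisms of Abelian
surfaces $\alpha:J(X)\to J(Y)$ such that
$$
\alpha^*\theta_Y-\theta_X\,\in\,(d-1)\NS(J(X))\qquad\text{and}\qquad
\alpha^*\theta_Y\,\in\,\SC_d(X)\, .
$$
The natural isomorphisms correspond to those $\alpha$ with
$\alpha^*\theta_Y=\theta_X$.
\end{theorem}

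\begin{theorem}\label{thm3}
For every $N$ there are pairwise non-isomorphic complex curves
$X_1,\dots,X_N$ of genus two such that
$$
\Sym^d(X_1)\,\cong\,\cdots\,\cong\,\Sym^d(X_N)\qquad\text{for all }d\geq 2\, .
$$
\end{theorem}

Biswas and G\'omez \cite{BG} proved that $\rho$ is an isomorphism for $g>2$ and
$d>2g-2$ (in characteristic different from two, in the published version). Over
$\CC$, the cases $g\neq 2$ go back to Weil \cite{W}, Martens \cite{Mar}, Ran
\cite{R}, Ciliberto--Sernesi \cite{CS1,CS2} and Catanese--Ciliberto \cite{CC}.
For these cases our contribution is a short proof that works in all
characteristics. The introductions of \cite{G} and \cite{BSV} survey this
literature, and both record genus two as unsettled. (They list the residual map
$D\mapsto K_X-D$ of $\Sym^{g-1}(X)$ as an automorphism for every
non-hyperelliptic curve. For $g\geq 4$ it is only birational.) In genus two,
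non-natural automorphisms were known for $d=2$, where $\Sym^2(X)$ is a blow-up of
$J(X)$ \cite{G}. Bansal, Sarkar and Vats showed over $\CC$ that isomorphisms
preserving the big diagonal are natural \cite[Theorem A]{BSV}.

Theorem \ref{thm3} corrects a published statement. Fakhruddin's appendix
\cite[Theorem A.1]{BG} asserts, for $g\geq 2$, that $\Sym^d(X)$ determines $X$
unless $g=d=2$. This is true for $g>2$, but in genus two it fails for every
$d\geq 2$. A simpler counterexample for $d=3$ is given at the end of the paper.

Here is an outline of the argument. An isomorphism is natural once it preserves
the class of the divisors $x+\Sym^{d-1}(X)$. Outside genus two, intersection
theory forces this, apart from the plane quartic. In genus two and for $d\geq3$,
the symmetric product is the projectivisation of a Picard bundle $E$, whose Mukai
vector has square two. A stable bundle with this Mukai vector is unique up to
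translation and twisting, as in the work of Mukai \cite{Mu1,Mu2} and Yoshioka
\cite{Y1}. Hence a twist of $E$ can be the Picard bundle of a different principal
polarisation, and this is governed by the polarisations for which $E$ is stable.
We show that these form the cone $\SC_d(X)$. The rest is arithmetic in
$\NS(J(X))$.

Section \ref{sec:sym} treats $g\neq 2$, and Section \ref{sec:picard} studies $E$.
The theorems are proved in Sections \ref{sec:proof2}, \ref{sec:proof1} and
\ref{sec:proof3}.

\section{Some properties of the symmetric product}\label{sec:sym}

Cycle classes are taken up to numerical equivalence. Write $J=J(X)$,
$\theta=\theta_X$ and $r=d-g+1$. Fix $x_0\in X$, and let
$$
u\,:\,\Sym^d(X)\,\longrightarrow\, J\, ,\qquad D\,\longmapsto\,\SO_X(D-dx_0)
$$
be the Albanese map. For $x\in X$ let $X_x=x+\Sym^{d-1}(X)$, and let $\eta$ be the
class of this divisor. The pullback of $X_x$ by the quotient map
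$\pi:X^d\to\Sym^d(X)$ is $\sum_i p_i^{-1}(x)$, where the $p_i$ are the
projections. So $\eta$ is ample. Poincar\'e's formula, valid in every
characteristic \cite{Mat2}, says that
\begin{equation}\label{eq:poincare}
u_*(\eta^{d-j})\,=\,\frac{\theta^{g-j}}{(g-j)!}\qquad (0\leq j\leq\min(d,g))\, .
\end{equation}
The left side vanishes for $g<j\leq d$.

For $d>2g-2$, the variety $\Sym^d(X)$ is the bundle $P(E)$ of lines in the
\emph{Picard bundle} $E=E_X$. This is the direct image on $J$ of the Poincar\'e
bundle of degree $d$ that is trivial on $\{x_0\}\times J$. It has rank $r$ and
total Chern class $e^{-\theta}$, and $\SO_{P(E)}(1)$ has class $\eta$
\cite{Mat1}. Hence the canonical class of $\Sym^d(X)$ is
\begin{equation}\label{eq:K}
K\,=\,u^*\theta-r\eta\, .
\end{equation}
By adjunction along $X_{x_0}$, this formula holds for smaller $d$ as well.

We identify $\NS(J)$ with the group of endomorphisms of $J$ fixed by the Rosati
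involution $\dagger$, with $\theta$ corresponding to $1$
\cite[\S\S 20, 21, 23]{Mum}. By the theorem of the cube,
$$
\Pic(X^d)\,=\,\Pic(X)^d\oplus\bigoplus_{i<j}\End(J)\, ,\qquad
\NS(X^d)\,=\,\ZZ^d\oplus\bigoplus_{i<j}\End(J)\, .
$$
An $S_d$-invariant class in $\NS(X^d)$ is given by one integer and one symmetric
endomorphism. The class $\pi^*\eta$ gives the pair $(1,0)$. For $\beta\in\NS(J)$,
the endomorphism given by $\pi^*u^*\beta$ is $\beta$, up to a sign convention.
Therefore the group of numerical divisor classes is
\begin{equation}\label{eq:N1}
N^1(\Sym^d(X))\,=\,\ZZ\eta\oplus u^*\NS(J)\, .
\end{equation}

In the rest of this section, $\varphi:\Sym^d(X)\to\Sym^d(Y)$ is an isomorphism
and $\theta'=\lambda(\varphi)^*\theta_Y$. The two curves have the same genus,
since their Jacobians are isomorphic. The idea of recovering the curve from the
divisors $X_x$ is classical; compare \cite{CS2}.

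\begin{proposition}\label{prop:eta}
If $\varphi^*\eta_Y=\eta$, then $\varphi$ is natural. If $r\neq 0$, then
$\varphi$ is natural if and only if $\theta'=\theta$.
\end{proposition}

\begin{proof}
Let $Z$ be an effective divisor of class $\eta$. By the description of
$\Pic(X^d)$, we have $\pi^*\SO(Z)=L_1\boxtimes\cdots\boxtimes L_d$ with
$\deg L_i=1$. As $g\geq 1$, each $L_i$ has at most one section up to scalars. The
K\"unneth formula gives $\pi^*Z=\sum_i p_i^{-1}(x_i)$, and the $x_i$ coincide by
symmetry. Thus $Z=X_x$ for some $x$. The same holds on $Y$.

So if $\varphi^*\eta_Y=\eta$, there is a bijection $f:X\to Y$ with
$\varphi(X_x)=Y_{f(x)}$. It follows that $\varphi(\sum x_i)=\sum f(x_i)$ whenever
the $x_i$ are distinct. Fix a reduced divisor $D_0$ of degree $d-1$. Then
$\varphi$ maps the curve $X+D_0\cong X$ isomorphically onto $Y+f(D_0)\cong Y$. The
resulting isomorphism $f':X\to Y$ agrees with $f$ outside $D_0$. Hence
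$\varphi=\rho(f')$ on a dense open set, and so everywhere.

A natural isomorphism has $\theta'=\theta$. Conversely, if $\theta'=\theta$ and
$r\neq 0$, then $\varphi^*\eta_Y=\eta$ by \eqref{eq:K}.
\end{proof}

Suppose that $X$ is a plane quartic and $d=2$. Then $u$ is a closed embedding, so
$D\mapsto K_X-D$ defines an involution $\iota$ of $\Sym^2(X)$. It commutes with
the natural automorphisms. It is not natural: if $\iota=\rho(f)$, then
$x+f(x)+y+f(y)$ is canonical for all $x,y$, so the divisors $x+f(x)$ form a pencil
of degree two.

\begin{proposition}\label{prop:gnot2}
Let $g\neq 2$. If $d=2$ and $X$ is a plane quartic, then either $\varphi$ or
$\varphi\circ\iota$ is natural. In all other cases $\varphi$ is natural.
\end{proposition}

\begin{proof}
If $g=1$, then $\theta'=\theta$ and $r=d$, so Proposition \ref{prop:eta} applies.
Let $g\geq 3$. As in \cite{BG}, we compare powers of $\theta$ and $\theta'$. For
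$d<g$, formula \eqref{eq:poincare} with $j=d$ gives
$\theta'^{\,g-d}=\theta^{g-d}$. For $d\geq g$ we have $r\geq 1$, and
\eqref{eq:poincare} and \eqref{eq:K} give
$$
u_*((-K)^{r+1})\,=\,\Big(\frac{r^{r+1}}{2}-(r+1)r^r+\binom{r+1}{2}r^{r-1}\Big)
\theta^2\,=\,-\frac{r^r}{2}\,\theta^2\, ,
$$
so $\theta'^{\,2}=\theta^2$. In either case the positive numbers
$s_i=\theta'^{\,i}\cdot\theta^{g-i}$ satisfy $s_0=s_j=s_g$ for some $0<j<g$. They
form a log-concave sequence by the Hodge index theorem, so they are all equal.
Hence $\delta=\theta'-\theta$ satisfies
$\delta\cdot\theta^{g-1}=\delta^2\cdot\theta^{g-2}=0$, and the index theorem gives
$\delta=0$. This finishes the proof when $r\neq 0$.

Let $d=g-1$. By \eqref{eq:N1}, we have $\varphi^*\eta_Y=m\eta+u^*\beta$ with
$m=\pm1$ and $\beta\in\NS(J)$. Suppose that $m=1$. The numbers
$\eta\cdot u^*\theta^{d-1}$ and $\eta^2\cdot u^*\theta^{d-2}$ are the same for $X$
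and $Y$. Since $u_*1=\theta$ and $u_*\eta=\theta^2/2$, this gives
$$
\beta\cdot\theta^{g-1}=0\, ,\qquad
\beta\cdot\theta^{g-1}+\beta^2\cdot\theta^{g-2}=0\, .
$$
So $\beta=0$, and $\varphi$ is natural.

Suppose that $m=-1$. As $-\eta+u^*\beta$ is ample, $u$ contracts no curve, so $X$
has no pencil of degree $g-1$. Every curve of genus $g\geq4$ has such a pencil
\cite{KL}. Hence $X$ is a plane quartic. The involution $\iota$ is not natural, so
it also has $m=-1$. Then $\varphi\circ\iota$ has $m=1$ and is natural.
\end{proof}

\section{Some properties of the Picard bundle in genus two}\label{sec:picard}

From now on $g=2$, so $r=d-1$. We recall some standard facts on Abelian surfaces.
The lattice $\NS(J)$ is even, and $\Amp$ is the component of $\{H^2>0\}$ that
contains $\theta$. A nonzero nef class of square zero in $\NS(J)$ is a positive
integer multiple of the class of an elliptic subgroup $F\subset J$. We call
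$\theta\cdot F$ the \emph{degree} of $F$. It is the degree of $X\to J/F$, so it is
at least two. Together with the index theorem, this gives
\begin{equation}\label{eq:two}
\beta\cdot\theta\,\geq\,2\qquad\text{for every nonzero nef }\beta\in\NS(J)\, .
\end{equation}

The \emph{Mukai vector} of a sheaf $G$ on $J$ is
$v(G)=(\operatorname{rk}G,c_1(G),\chi(G))$. The pairing
$$
\langle(s,b,a),(s',b',a')\rangle\,=\,b\cdot b'-sa'-s'a
$$
on $\ZZ\oplus\NS(J)\oplus\ZZ$ satisfies $\langle v(G),v(G')\rangle=-\chi(G,G')$,
and its maximal positive definite subspaces have dimension two. Put
$$
v\,=\,(r,-\theta,0)\, .
$$
Then $v^2=2$, and $v=v(E)$ for $d\geq 3$. For a wall $(s,\beta,a)$ we write
$$
\xi=r\beta-s\theta\, ,\qquad v_1=(s,-\beta,a)\, ,\qquad v_2=v-v_1\, .
$$
The two equations in \eqref{eq:wall} say that $v_1^2=0$ and
$\langle v,v_1\rangle=1$; they imply $v_2^2=0$. Walls of this type are familiar
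from wall-crossing on Abelian surfaces; see \cite{Y2}. The class $\beta$ is ample,
and
$$
\xi^2=-2s(r-s)<0\, ,\qquad \xi\cdot\theta=r^2a+r-2s>0\, .
$$
Thus $\SC_d(X)$ is a convex cone containing $\theta$, and it equals $\Amp$ if and
only if there are no walls.

\begin{proposition}\label{prop:walls}
\mbox{}
\begin{enumerate}
\item Given a compact subset of $\Amp$, only finitely many walls have
$\xi\cdot H\leq 0$ for some $H$ in it.

\item The hyperplanes $\xi^\perp$ of two distinct walls do not meet in $\Amp$.

\item Let $F\subset J$ be an elliptic subgroup of minimal degree, and let
$H\in\Amp$. Then $H+tF\in\SC_d(X)$ for all large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1). The inequality $\xi\cdot H\leq0$ implies
$\beta\cdot H\leq\theta\cdot H$. This leaves finitely many nef classes $\beta$,
and $\beta$ determines $a$ and $s$.

Part (2). Let $v_1,v_1'$ come from two walls whose hyperplanes contain
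$H\in\Amp$. Put
$$
h=(0,rH,-\theta\cdot H)\, ,\qquad w=2v_1-v\, ,\qquad w'=2v_1'-v\, .
$$
The vectors $v$ and $h$ are orthogonal and have positive squares. Both $w$ and
$w'$ are orthogonal to $v$ and $h$, so they lie in a negative definite space. We
have $w^2=w'^2=-2$ and $\langle w,w'\rangle=4\langle v_1,v_1'\rangle-2$. Hence
$|\langle w,w'\rangle|\geq 2$, and the Cauchy--Schwarz inequality gives
$w'=\pm w$. The last coordinates of $w$ and $w'$ are positive, so the two walls
coincide.

Part (3). We claim that $\xi\cdot F>0$ for every wall. Put $n=\theta\cdot F$ and
$m=\beta\cdot F>0$, and suppose that $rm\leq sn$. Then $m<n$. The class
$F'=m\beta-saF$ satisfies
$$
F'^2=0\, ,\qquad F'\cdot F=m^2>0\, ,\qquad
F'\cdot\theta=m+a(rm-sn)<n\, .
$$
So $F'$ is a positive multiple of an elliptic subgroup of degree less than $n$, a
contradiction. This proves the claim. Now
$\xi\cdot(H+tF)>t-r\,\theta\cdot H$ for all walls and all $t\geq0$, which gives
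(3).
\end{proof}

Stability will mean slope stability. A semistable torsion-free sheaf $G$ on $J$
satisfies Bogomolov's inequality $v(G)^2\geq0$. In positive characteristic, $G$ is
strongly semistable because $\Omega_J$ is trivial \cite[Theorem 2.1]{MR}, and the
inequality holds for strongly semistable sheaves \cite[Theorem 3.2]{L}. The case
$H=\theta$ of the next result is due to Umemura \cite{U}.

\begin{proposition}\label{prop:stable}
Let $d\geq 3$, and let $H$ be a rational ample class. Then $E$ is $H$-stable if
and only if $H\in\SC_d(X)$.
\end{proposition}

\begin{proof}
Let $G\subset E$ be a saturated subsheaf of rank $s$, with $0<s<r$. Put
$\beta=-c_1(G)$ and $\xi_G=r\beta-s\theta$. The $H$-slope of $G$ is smaller than
that of $E$ if and only if $\xi_G\cdot H>0$. The sheaf $G$ is locally free, and
$E^\vee\to G^\vee$ is onto outside a finite set. The bundle $E^\vee$ is ample
because $\eta$ is. Hence $\beta$ has positive degree on every curve, and
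\eqref{eq:two} gives $\xi_G\cdot\theta\geq 2r-2s>0$. So $E$ is $\theta$-stable.

Suppose that $E$ is not $H$-stable. The subsheaves with $\xi_G\cdot H\leq0$ give
only finitely many pairs $(s,\beta)$, because $\beta$ is nef and
$\beta\cdot H\leq\theta\cdot H$. So on the segment from $\theta$ to $H$ there is a
first point $H_0$ at which some $\xi_G$ vanishes. This point is rational, and
$E$, $G$ and $E/G$ are $H_0$-semistable. Put $v_1=v(G)=(s,-\beta,a)$ and
$v_2=v(E/G)$. Squaring the identity $(r-s)v_1-sv_2=(0,-\xi_G,ra)$ gives
$$
2s(r-s)\langle v_1,v_2\rangle\,=\,(r-s)^2v_1^2+s^2v_2^2-\xi_G^2\, .
$$
Here $v_i^2\geq0$. Also $\xi_G^2<0$, since $\xi_G$ is nonzero and orthogonal to
$H_0$. So $\langle v_1,v_2\rangle\geq1$. From
$$
2\,=\,v_1^2+v_2^2+2\langle v_1,v_2\rangle
$$
we get $v_1^2=0$ and $\langle v,v_1\rangle=1$. Finally,
$ra+1=\beta\cdot\theta\geq2$ gives $a\geq1$. Thus $(s,\beta,a)$ is a wall with
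$\xi\cdot H\leq0$, and $H\notin\SC_d(X)$.

Conversely, suppose that $E$ is $H$-stable and that some wall has
$\xi\cdot H\leq0$. Choose a rational point $H_0$ on the segment from $\theta$ to
$H$ with $\xi\cdot H_0=0$. Since $E$ is stable at both ends of the segment, it is
$H_0$-stable. By Lemma \ref{lem:exist} below, there are $H_0$-semistable bundles
$G_1,G_2$ with Mukai vectors $v_1,v_2$. They have the same $H_0$-slope as $E$, and
smaller rank. Apply Lemma \ref{lem:mukai} below to $G_1\oplus G_2$. It gives a
nonzero map, in one direction or the other, between some $G_i$ and a stable bundle
of rank $r$ with the same slope. Such a map would have rank $r$, which is
impossible.
\end{proof}

The bundles in the next lemma are among Mukai's semi-homogeneous bundles.

\begin{lemma}\label{lem:exist}
Let $s>0$ and $a\neq0$ be integers, and let $b\in\NS(J)$ satisfy $b^2=2sa$. There
is a vector bundle on $J$ with Mukai vector $(s,b,a)$ that is semistable for every
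polarisation.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the sign of $a$. A line bundle of class $b$ has Euler
characteristic $sa\neq0$, so it descends along an isogeny of degree $|sa|$
\cite[\S 23, Theorems 2 and 4]{Mum}. The kernel has a subgroup scheme of order
$|a|$, because its composition factors have prime order. So $b=h^*b'$ for an
isogeny $h:J\to A$ of degree $|a|$ and a class $b'$ with $b'^2=2\epsilon s$.

The Fourier--Mukai equivalence from $\widehat A$ to $A$ acts on Mukai vectors by
$(n,c,m)\mapsto(m,\sigma c,n)$, where $\sigma:\NS(\widehat A)\to\NS(A)$ is a
bijective isometry. Choose a line bundle $N$ on $\widehat A$ with
$\sigma c_1(N)=\epsilon b'$. Then $\chi(N)=\epsilon s\neq0$. The transform of $N$
is therefore a vector bundle $G'$, placed in a degree $i$ with $(-1)^i=\epsilon$,
and $v(G')=(s,b',\epsilon)$. The pullback of $G'$ by the isogeny
$\widehat A\to A$ attached to $N$ is $(N^{-1})^{\oplus s}$
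\cite[Proposition 3.11]{Mu1}.

The bundle $h^*G'$ has Mukai vector $(s,b,a)$. Its pullback by a suitable isogeny
is a sum of copies of one line bundle, so it is semistable for every polarisation.
\end{proof}

The last lemma adapts Mukai's Chern class argument for the connectedness of moduli
spaces; compare \cite[\S 4]{KLS}. We write $T_c$ for translation by $c\in J$.

\begin{lemma}\label{lem:mukai}
Let $d\geq3$, and let $E'$ be any vector bundle on $J$ with $v(E')=v$. There are
$c\in J$ and $P\in\Pic^0(J)$ such that
$$
\Hom(T_c^*E\otimes P,\,E')\neq0\qquad\text{or}\qquad
\Hom(E',\,T_c^*E\otimes P)\neq0\, .
$$
\end{lemma}

\begin{proof}
Suppose not. By Serre duality and base change, the spaces
$\Ext^1(T_c^*E\otimes P,E')$ form a vector bundle $V$ of rank $v^2=2$ on
$J\times\Pic^0(J)=J\times J$. We compute $\ch(V)$ in $l$-adic cohomology, for a
prime $l$ different from the characteristic.

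Choose a basis $e_1,f_1,e_2,f_2$ of $H^1(J)$ with $\theta=e_1f_1+e_2f_2$. On
$J\times J\times J$, mark by one prime the classes coming from the factor of $c$,
and by two primes those coming from the factor of $P$. Put
$$
\sigma_i=e_if_i\, ,\qquad \tau_i=(e_i+e_i')(f_i+f_i')\, ,\qquad
w_i=e_if_i''+e_i''f_i\, .
$$
For a suitable choice of sign in the identification $\Pic^0(J)=J$, the dual of the
Poincar\'e bundle has class $w_1+w_2$. Grothendieck--Riemann--Roch gives
$$
\ch(V)\,=\,-\int(r+\tau_1+\tau_2)(r-\sigma_1-\sigma_2)\exp(w_1+w_2)\, ,
$$
where we integrate over the first factor. This integration can be done separately
for the two values of $i$. Put $x_i=e_i'f_i'$, $y_i=e_i''f_i''$ and
$z_i=-(e_i'f_i''+e_i''f_i')$. Then
$$
x_i^2=y_i^2=x_iz_i=y_iz_i=0\, ,\qquad z_i^2=-2x_iy_i\, .
$$
Integrating $\exp(w_i)$ against $1$, $\sigma_i$, $\tau_i$ and $\sigma_i\tau_i$ in
the variables $e_i,f_i$ gives $-y_i$, $1$, $\exp(z_i)$ and $x_i$ respectively.
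Therefore
\begin{align*}
\ch(V)\,=\,{}&\exp(z_1)+\exp(z_2)+r(\exp(z_1)-1)y_2+r(\exp(z_2)-1)y_1\\
&-r^2y_1y_2-x_1y_2-x_2y_1\, .
\end{align*}
It follows that $\ch_4(V)=0$, that $c_1=z_1+z_2$, and that
$$
c_2\,=\,z_1z_2+x_1y_2+x_2y_1-r(z_1y_2+z_2y_1)+r^2y_1y_2\, .
$$
In terms of the point class $x_1y_1x_2y_2$, we have $c_1^4=24$, $c_1^2c_2=8$ and
$c_2^2=6$. Since $V$ has rank two,
$$
24\ch_4(V)\,=\,c_1^4-4c_1^2c_2+2c_2^2\,=\,4\, ,
$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

Since $r\neq0$, the last assertion of the theorem is Proposition \ref{prop:eta}.
In particular, an automorphism $\varphi$ with $\lambda(\varphi)=1$ equals
$\rho(f)$ for some $f\in\Aut(X)$ acting trivially on $J$. As $g\geq2$, this forces
$f=1$. So $\lambda$ is injective.

We say that an isomorphism of Abelian surfaces $\alpha:J(X)\to J(Y)$ \emph{lifts}
if it is of the form $\lambda(\varphi)$. The next proposition finishes the proof,
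and adds a criterion that we need later.

\begin{proposition}\label{prop:lift}
Put $\theta'=\alpha^*\theta_Y$. The following are equivalent.
\begin{enumerate}
\item $\alpha$ lifts.
\item $\theta'\equiv\theta\pmod r$ and $\theta'\in\SC_d(X)$.
\item $\theta'\equiv\theta\pmod r$, and $\SC_d(X)\cap\alpha^*\SC_d(Y)$ contains a
rational class.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d=2$, then $r=1$ and there are no walls, so (2) and (3) always hold. The map
$u$ is the blow-up of a point of $J$, so (1) always holds too. Let $d\geq3$.

Assume (1). Then $\varphi$ is an isomorphism of projective bundles covering
$\alpha\circ T_c$ for some $c$. Hence
$$
T_c^*\alpha^*E_Y\,\cong\,E\otimes L
$$
for a line bundle $L$. Comparing first Chern classes gives
$\theta-\theta'=r\,c_1(L)$. The bundle $E_Y$ is $\theta_Y$-stable, so $E$ is
$\theta'$-stable. Now Proposition \ref{prop:stable} gives (2).

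Condition (2) implies (3), because $\theta_Y\in\SC_d(Y)$.

Assume (3), and let $H$ be a rational class in the intersection. Choose $L$ with
$r\,c_1(L)=\theta'-\theta$, and put $E'=\alpha^*E_Y\otimes L$. This bundle has rank
$r$ and first Chern class $-\theta$. Also $v(E')^2=v(E_Y)^2=2$, so $v(E')=v$. Both
$E$ and $E'$ are $H$-stable by Proposition \ref{prop:stable}. Lemma
\ref{lem:mukai} gives a nonzero map between $E'$ and some $T_c^*E\otimes P$. By
stability it has rank $r$. Its determinant is a nonzero section of a numerically
trivial line bundle, so it is an isomorphism. Therefore
$P(T_c^*E)\cong P(\alpha^*E_Y)$ over $J$. This gives an isomorphism
$P(E)\to P(E_Y)$ covering $\alpha\circ T_{-c}$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Suppose that $\alpha^*\theta_Y\equiv\theta\pmod r$, and that $\alpha$ maps an
elliptic subgroup $F\subset J(X)$ of minimal degree onto an elliptic subgroup of
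$J(Y)$ of minimal degree. Then $\alpha$ lifts.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:walls}(3) to $X$ and to $Y$. For large integers $t$,
the class $\theta+tF$ lies in both $\SC_d(X)$ and $\alpha^*\SC_d(Y)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

For $g\neq2$ the theorem follows from Proposition \ref{prop:gnot2}. Let $g=2$. By
Theorem \ref{thm2}, the map $\rho$ is an isomorphism if and only if every
automorphism of $J$ that lifts preserves $\theta$. This is clear when $\NS(J)$ has
rank one.

In this section we view classes in $\NS(J)$ as symmetric endomorphisms.
Juxtaposition denotes composition, a dot denotes intersection, and
$q(\beta)=\frac12\,\beta\cdot\beta$. We have
$\alpha^*\beta=\alpha^\dagger\beta\alpha$. In particular,
\begin{equation}\label{eq:cong}
\alpha\in1+r\End(J)\qquad\Longrightarrow\qquad
\alpha^*\theta\equiv\theta\pmod r\, .
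\end{equation}
A symmetric endomorphism $\beta$ is semisimple, with characteristic polynomial
$(t^2-(\beta\cdot\theta)t+q(\beta))^2$. So
$\bar\beta=(\beta\cdot\theta)-\beta$ satisfies
$\beta\bar\beta=\bar\beta\beta=q(\beta)$. Polarising this identity gives
\begin{equation}\label{eq:clifford}
\beta\bar\gamma+\gamma\bar\beta\,=\,\bar\beta\gamma+\bar\gamma\beta\,=\,
\beta\cdot\gamma\, .
\end{equation}

\medskip
\noindent\emph{Rank two.}
We first show that $\NS(J)$ is central in $\End(J)$. Choose a nonzero class
$\omega$ orthogonal to $\theta$. Then $\omega\omega=-q(\omega)$ is a positive
integer, and $1,\omega$ span $\NS(J)_\QQ$. Let $y$ satisfy $y^\dagger=-y$. The
commutator $\omega y-y\omega$ is symmetric, so it commutes with $\omega$. It also
anticommutes with $\omega$, because $\omega\omega$ is a scalar. Hence it vanishes.
Thus $\omega$ commutes with all symmetric and all skew elements, and is central.

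Consequently $\NS(J)$ is a quadratic order of discriminant $\Delta>0$, with norm
form $q$. Under $\NS(J)_\RR\cong\RR\times\RR$, the ample cone is the positive
quadrant. An automorphism $\alpha$ acts as multiplication by the totally positive
unit $\alpha^\dagger\alpha=(t,t^{-1})$.

Suppose that $\alpha$ lifts and $t\neq1$. An order in $\QQ\times\QQ$ has no such
unit, so $\Delta$ is not a square. All powers of $\alpha$ lift, so the convex cone
$\SC_d(X)$ contains $(t^n,t^{-n})$ for all $n\in\ZZ$. Hence $\SC_d(X)=\Amp$, and
there are no walls. Conversely, suppose that $\Delta$ is not a square and that
there are no walls. By Dirichlet's theorem, the order $\NS(J)$ has a unit of
infinite order congruent to $1$ modulo $r$. It lifts, by \eqref{eq:cong} and
Theorem \ref{thm2}. The lift has infinite order, so it is not natural.

It remains to compare walls with solutions of \eqref{eq:dioph}. Take a basis
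$\theta,\omega_0$ of $\NS(J)$. For $\beta=j\theta+m\omega_0$ we have
$$
(\beta\cdot\theta)^2-4q(\beta)\,=\,\Delta m^2\, .
$$
So a wall gives a solution. Conversely, $\Delta\equiv(\omega_0\cdot\theta)^2$
modulo $4$, so any solution has $ra+1\equiv m\,\omega_0\cdot\theta$ modulo $2$. We
can then choose $j$ with $\beta\cdot\theta=ra+1$. This gives $q(\beta)=sa$, and
$(s,\beta,a)$ is a wall.

\medskip
\noindent\emph{Rank at least three, $J$ not simple.}
Let $F$ be an elliptic subgroup of minimal degree. The surface $J$ is isogenous to
$F\times(J/F)$, so the rank of $\NS(J)$ is two plus the rank of $\Hom(J/F,F)$.
Hence there is a nonzero composition
$$
\nu\,:\,J\,\longrightarrow\,J/F\,\longrightarrow\,F\,\longrightarrow\,J\, .
$$
As $\nu\nu=0$, the endomorphism $1+r\nu$ is an automorphism of infinite order. It
preserves $F$, so it lifts by \eqref{eq:cong} and Lemma \ref{lem:elliptic}.

\medskip
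\noindent\emph{Rank at least three, $J$ simple.}
Now $q$ has no nontrivial zero. If there are no walls, put $\xi=0$. Otherwise, by
Proposition \ref{prop:walls}(1), we can choose a wall whose hyperplane $\xi^\perp$
contains an ample point of the closure of $\SC_d(X)$. Put
$W=\xi^\perp\cap\Amp$. By Proposition \ref{prop:walls}(2), the linear form of any
other wall has constant sign on the convex set $W$. This sign is positive, by the
choice of $\xi$. Using Proposition \ref{prop:walls}(1) again, together with
$\xi\cdot\xi<0$, we get
\begin{equation}\label{eq:side}
H-\epsilon\xi\,\in\,\SC_d(X)\qquad\text{for }H\in W\text{ and all small }
\epsilon>0\, .
\end{equation}
This holds trivially if there are no walls.

The lattice $\xi^\perp$ is indefinite. Choose orthogonal classes $\gamma,\delta$
in it with $q(\gamma)>0>q(\delta)$. Put $\zeta=\bar\gamma\delta$ and
$D=-q(\gamma)q(\delta)>0$. By \eqref{eq:clifford},
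$$
\zeta\zeta=-\bar\gamma\gamma\bar\delta\delta=D\, ,\qquad
\zeta^\dagger\xi=\delta\bar\gamma\xi=-\delta\bar\xi\gamma=\xi\bar\delta\gamma
=-\xi\zeta\, .
$$
The integer $D$ is not a square, since $D=e^2$ would give
$q(e\gamma+q(\gamma)\delta)=0$. So there are integers $m\equiv1$ and $n\equiv0$
modulo $r$ with $n\neq0$ and $m^2-Dn^2=1$. Then $\alpha=m+n\zeta$ is an
automorphism of infinite order, it satisfies \eqref{eq:cong}, and
$$
\alpha^*\xi\,=\,\xi(m-n\zeta)(m+n\zeta)\,=\,\xi\, .
$$
Take a rational $H\in W$. Then $\alpha^*H\in W$. For small rational $\epsilon>0$,
\eqref{eq:side} shows that the class
$\alpha^*(H-\epsilon\xi)=\alpha^*H-\epsilon\xi$ lies in both $\alpha^*\SC_d(X)$
and $\SC_d(X)$. So $\alpha$ lifts by Proposition \ref{prop:lift}. This completes
the proof of Theorem \ref{thm1}.

\medskip
The answer does depend on $d$. The complex curve $y^2=x^5-1$ has
$\End(J)=\ZZ[\exp(2\pi i/5)]$, so $\NS(J)$ has rank two and $\Delta=5$. For $d=3$,
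equation \eqref{eq:dioph} has the solution $a=s=m=1$. For $d=4$ its left side is
$9a^2\pm2a+1$, which is never divisible by $5$. Thus $\Sym^3(X)$ has only natural
automorphisms, while $\Sym^4(X)$ has infinitely many automorphisms.

\section{Proof of Theorem \ref{thm3}}\label{sec:proof3}

Let $n\geq4N$ be a power of two, and put $M=2n^4$. Consider the lattices
$$
\Lambda=\ZZ\sqrt{M-1}+\ZZ\sqrt{-M}\, ,\qquad R=\ZZ\big[\sqrt{-M(M-1)}\,\big]
$$
in $\CC$, and the elliptic curves $F=\CC/\Lambda$ and $F'=\CC/R$. Both lattices are
rectangular and not square, so the only group automorphisms of $F$ and $F'$ are
$\pm1$. The lattice $\Lambda$ is an $R$-module with the same covolume as $R$.
Hence $\Hom(F',F)=\Lambda$, and the degree of $b\in\Lambda$ is $|b|^2$. For
$b,c\in\Lambda$, the number $(b,c)=\operatorname{Re}(b\bar c)$ is an integer. Every
nonzero $b\in\Lambda$ has $|b|^2\geq M-1>n^4/4$.

Let $J=F\times F'$, and identify $F$ with $F\times\{0\}$. The group $\NS(J)$
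consists of the Hermitian matrices
$$
[x,b,y]\,=\,\begin{pmatrix}x&b\\ \bar b&y\end{pmatrix}\, ,\qquad
x,y\in\ZZ\, ,\quad b\in\Lambda\, .
$$
Such a class has self-intersection $2(xy-|b|^2)$, and its intersection with $F$ is
$x$. For $c\in\Lambda$, the automorphisms
$U_c=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and
$L_c=\left(\begin{smallmatrix}1&0\\ \bar c&1\end{smallmatrix}\right)$ of $J$ act
by
\begin{equation}\label{eq:UL}
\begin{aligned}
U_c^*[x,b,y]&=[\,x,\ b+xc,\ y+2(b,c)+x|c|^2\,]\, ,\\
L_c^*[x,b,y]&=[\,x+2(b,c)+y|c|^2,\ b+yc,\ y\,]\, .
\end{aligned}
\end{equation}

For $0\leq j<n/2$ put
$$
b_j=\sqrt{M-1}+2j\sqrt{-M}\, ,\qquad m_j=(4j^2+1)M/n\, ,\qquad
\theta_j=[n,b_j,m_j]\, .
$$
Then $m_j$ is even and $|b_j|^2=nm_j-1$ is odd. So $\theta_j$ is a principal
polarisation. For $\beta=[x,b,y]$, the number
\begin{equation}\label{eq:even}
\beta\cdot\theta_j\,=\,xm_j+ny-2(b,b_j)
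\end{equation}
is even. In particular no elliptic subgroup has degree one, so $\theta_j$ is not a
product polarisation. By Weil's theorem \cite{W}, the pair $(J,\theta_j)$ is the
polarised Jacobian of a smooth curve $X_j$ of genus two.

\medskip
\noindent\emph{Elliptic subgroups of small degree.}
Let $G=[x,b,y]$ be the class of an elliptic subgroup with
$n'=G\cdot\theta_j\leq n$. From $xy=|b|^2$ and \eqref{eq:even} we get
$$
|nb-xb_j|^2\,=\,x(nn'-x)\,\leq\,n^4/4\, .
$$
Hence $nb=xb_j$, and $x$ is $0$ or $nn'$. If $x=0$, then $G=F$. Otherwise
$b=n'b_j$ and $ny=n'|b_j|^2$. As $|b_j|^2$ is odd, this forces $n'=n$, and then
$G$ is determined. So $F$ has the minimal degree $n$ with respect to $\theta_j$,
and at most two elliptic subgroups have this degree.

\medskip
\noindent\emph{The curves fall into at least $N$ isomorphism classes.}
An isomorphism $X_i\to X_j$ induces an automorphism $\alpha$ of $J$ with
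$\alpha^*\theta_j=\theta_i$. Suppose that $\alpha(F)=F$. Then $\alpha$ is upper
triangular with diagonal entries $\pm1$, so $b_i\equiv\pm b_j$ modulo $n\Lambda$.
Since $n\geq4$, the sign is positive and $i=j$. In general, $\alpha(F)$ is one of
at most two subgroups that depend only on $j$. If isomorphisms $X_i\to X_j$ and
$X_{i'}\to X_j$ give the same subgroup, the previous case shows that $i=i'$. So
each isomorphism class contains at most two of the $n/2$ curves, and there are at
least $n/4\geq N$ classes.

\medskip
\noindent\emph{The symmetric products are isomorphic.}
Fix $d\geq2$, and let $r=d-1$. We claim that there are automorphisms
$\alpha_j=U_cL_{c'}$, with $c,c'\in\Lambda$ depending on $j$, such that
$\alpha_j^*\theta_j$ modulo $r$ does not depend on $j$. Moreover, we can take
$c'=0$ if $r$ is odd. By the Chinese remainder theorem, it is enough to find
$c,c'\in\Lambda\otimes\ZZ_p$ for each prime $p$, using the formulas \eqref{eq:UL}.
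These formulas preserve the determinant $xy-|b|^2=1$.

For odd $p$, take $c=-b_j/n$ and $c'=0$. The result is $[n,0,1/n]$.

For $p=2$, take $c=tb_j$, where $t\in\ZZ_2$ solves
$$
\frac{m_j}{2}+t|b_j|^2+\frac n2\,t^2|b_j|^2\,=\,1\, .
$$
Such a $t$ exists by Hensel's lemma, since $|b_j|^2$ is odd and $n/2$ is even. Then
$U_c^*\theta_j=[n,b',2]$, where $b'=(1+nt)b_j\equiv b_0$ modulo $2$. Taking
$c'=(b_0-b')/2$ gives the class $[(1+|b_0|^2)/2,\,b_0,\,2]$. This proves the claim.

The automorphism $\alpha=\alpha_j\alpha_i^{-1}$ satisfies
$\alpha^*\theta_j\equiv\theta_i\pmod r$. Regard it as an isomorphism
$J(X_i)\to J(X_j)$. If $r$ is even, then $ra+1$ is odd, so by \eqref{eq:even}
there are no walls, and $\alpha$ lifts by Theorem \ref{thm2}. If $r$ is odd, then
$\alpha(F)=F$, and $\alpha$ lifts by Lemma \ref{lem:elliptic}. In both cases
$\Sym^d(X_i)\cong\Sym^d(X_j)$. This proves Theorem \ref{thm3}.

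\medskip
For $d=3$ alone there is a simpler example. Let $(J,\theta)$ be a principally
polarised complex Abelian surface with $\End(J)=\ZZ[\sqrt6]$. It is simple, so the
principal polarisations $1$ and $5+2\sqrt6$ come from curves $X$ and $Y$. These
curves are not isomorphic, because the fundamental unit $5+2\sqrt6$ is not the
square of a unit. The two polarisations are congruent modulo $2$. There are no
walls, because every element of $\ZZ[\sqrt6]$ has even trace. By Theorem
\ref{thm2}, we have $\Sym^3(X)\cong\Sym^3(Y)$.

\begin{thebibliography}{Mum}

\bibitem[BSV]{BSV} A. Bansal, S. Sarkar and S. Vats, Torelli theorems for Quot
schemes of vector bundles on curves, arXiv:2609.14283.

\bibitem[BG]{BG} I. Biswas and T. L. G\'omez, Automorphisms of a symmetric product
of a curve (with an appendix by N. Fakhruddin), \emph{Doc. Math.} \textbf{22}
(2017), 1181--1192.

\bibitem[CC]{CC} F. Catanese and C. Ciliberto, Symmetric products of elliptic
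curves and surfaces of general type with $p_g=q=1$, \emph{J. Algebraic Geom.}
\textbf{2} (1993), 389--411.

\bibitem[CS1]{CS1} C. Ciliberto and E. Sernesi, Singularities of the theta divisor
and congruences of planes, \emph{J. Algebraic Geom.} \textbf{1} (1992), 231--250.

\bibitem[CS2]{CS2} C. Ciliberto and E. Sernesi, On the symmetric products of a
curve, \emph{Arch. Math.} \textbf{61} (1993), 285--290.

\bibitem[G]{G} P. Girardet, Automorphisms of Hilbert schemes of points on abelian
surfaces, arXiv:2407.01988.

\bibitem[KLS]{KLS} D. Kaledin, M. Lehn and Ch. Sorger, Singular symplectic moduli
spaces, \emph{Invent. Math.} \textbf{164} (2006), 591--614.

\bibitem[KL]{KL} S. L. Kleiman and D. Laksov, On the existence of special
divisors, \emph{Amer. J. Math.} \textbf{94} (1972), 431--436.

\bibitem[L]{L} A. Langer, Semistable sheaves in positive characteristic,
\emph{Ann. of Math.} \textbf{159} (2004), 251--276.

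\bibitem[Mar]{Mar} H. H. Martens, An extended Torelli theorem, \emph{Amer. J.
Math.} \textbf{87} (1965), 257--261.

\bibitem[Mat1]{Mat1} A. Mattuck, Symmetric products and Jacobians, \emph{Amer. J.
Math.} \textbf{83} (1961), 189--206.

\bibitem[Mat2]{Mat2} A. Mattuck, On symmetric products of curves, \emph{Proc.
Amer. Math. Soc.} \textbf{13} (1962), 82--87.

\bibitem[MR]{MR} V. B. Mehta and A. Ramanathan, Homogeneous bundles in
characteristic $p$, in \emph{Algebraic geometry: open problems}, Lecture Notes in
Math. 997, Springer, 1983, 315--320.

\bibitem[Mu1]{Mu1} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves, \emph{Nagoya Math. J.} \textbf{81} (1981),
153--175.

\bibitem[Mu2]{Mu2} S. Mukai, Fourier functor and its application to the moduli of
bundles on an abelian variety, \emph{Adv. Stud. Pure Math.} \textbf{10} (1987),
515--550.

\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press,
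1970.

\bibitem[R]{R} Z. Ran, On a theorem of Martens, \emph{Rend. Sem. Mat. Univ.
Politec. Torino} \textbf{44} (1986), 287--291.

\bibitem[U]{U} H. Umemura, On a property of symmetric products of a curve of genus
2, in \emph{Proceedings of the International Symposium on Algebraic Geometry
(Kyoto, 1977)}, Kinokuniya, 1978, 709--721.

\bibitem[W]{W} A. Weil, Zum Beweis des Torellischen Satzes, \emph{Nachr. Akad.
Wiss. G\"ottingen Math.-Phys. Kl. IIa} (1957), 33--53.

\bibitem[Y1]{Y1} K. Yoshioka, Moduli spaces of stable sheaves on abelian surfaces,
\emph{Math. Ann.} \textbf{321} (2001), 817--884.

\bibitem[Y2]{Y2} K. Yoshioka, Bridgeland's stability and the positive cone of the
moduli spaces of stable objects on an abelian surface, arXiv:1206.4838.

\end{thebibliography}

\end{document}
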